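\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{graphicx}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KK}{\mathrm{KKO}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Eub}{\underline{\mathrm{E}}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Sp}{\mathrm{S}}
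\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Mb}{\bar{M}}
\newcommand{\utau}{\underline{\tau}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\title{A short construction of submanifold transfer maps\\ in group homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a submanifold $N\subset M$ of codimension $k$, the group
$\Gamma=\pi_1(M)$ and the image $\pi\leq\Gamma$ of $\pi_1(N)$.
Nitsche, Schick and Zeidler gave conditions under which intersection with $N$
extends to a transfer $E_*(\BB\Gamma)\to E_{*-k}(\BB\pi)$, to the equivariant
KO-homology of $\Eub\Gamma$ and, for $k=1$, to the K-theory of group
$\Cst$-algebras. We give a short proof of these results.
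One Pontryagin--Thom collapse produces the transfer in all homology theories at
once. The passage to $\Eub\Gamma$ is an explicit formula on a simplex, and
compatibility with assembly follows by comparing two cut-off functions.
\end{abstract}

\section{Introduction}

A submanifold can obstruct positive scalar curvature. The model result goes back
to Gromov and Lawson~\cite{GL} and was put in the following form by Hanke, Pape
and Schick~\cite{HPS}.

\begin{theorem}\label{thm:HPS}
A closed connected spin manifold $M$ carries no metric of positive scalar
curvature if it contains a closed connected submanifold $N$ of codimension two
such that the normal bundle is trivial, the inclusion is injective on $\pi_1$
and surjective on $\pi_2$, and the Rosenberg index $\alpha(N)$ is non-zero.
\end{theorem}

Zeidler~\cite{Zeidler} treated codimension one, and Engel~\cite{Engel} obtained
related maps in ordinary homology in higher codimension. Nitsche, Schick and
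Zeidler~\cite{NSZ} explained such results by transfer maps on the homology of
fundamental groups. The purpose of this note is to simplify their proofs.

Throughout, $M$ is a closed connected smooth manifold and $N\subset M$ is a
closed connected submanifold of codimension $k\geq1$ with normal bundle $\nu$.
We put $\Gamma=\pi_1(M)$ and write $\pi\leq\Gamma$ for the image of $\pi_1(N)$.
For a ring spectrum $E$, a Thom class $\theta\in E^k(\DD\nu,\Sp\nu)$ defines
\[
 \tau_\theta\colon E_*(M)\longrightarrow E_*(\DD\nu,\Sp\nu)
 \xrightarrow{\ \cap\theta\ }E_{*-k}(N).
\]
If $\nu$ is trivialized, $\theta$ always denotes the pullback of the suspended
unit in $E^k(\DD^k,\Sp^{k-1})$. We say that $\tau_\theta$ \emph{extends to
$\BB\Gamma$} if there is a homomorphism
$\tau\colon E_*(\BB\Gamma)\to E_{*-k}(\BB\pi)$ that is compatible with
$\tau_\theta$ under the classifying maps $M\to\BB\Gamma$ and $N\to\BB\pi$.
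For spin geometry one asks for a commutative diagram
\begin{equation}\label{eq:main}
\resizebox{0.88\linewidth}{!}{%
\begin{tikzcd}[ampersand replacement=\&,column sep=small]
\Omega^{\spin}_*(M)\rar\dar{\tau_\theta}\&
\Omega^{\spin}_*(\BB\Gamma)\rar\dar{\tau}\&
\KO_*(\BB\Gamma)\rar\dar{\tau}\&
\KO^\Gamma_*(\Eub\Gamma)\rar{\mu^\Gamma}\dar{\utau}\&
\KO_*(\Cst\Gamma)\dar{\sigma}\\
\Omega^{\spin}_{*-k}(N)\rar\&
\Omega^{\spin}_{*-k}(\BB\pi)\rar\&
\KO_{*-k}(\BB\pi)\rar\&
\KO^\pi_{*-k}(\Eub\pi)\rar{\mu^\pi}\&
\KO_{*-k}(\Cst\pi).
\end{tikzcd}}
\end{equation}
Each row consists of the classifying map, the Atiyah--Bott--Shapiro orientation,
the map induced by $\EE G\to\Eub G$ and the Baum--Connes assembly map. For spin
manifolds the rows take fundamental classes to Rosenberg indices.

The following four theorems are the main results of~\cite{NSZ}, with a few
hypotheses omitted that are not needed. We prove all of them.

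\begin{theorem}[see Section~\ref{sec:proper}]\label{thm:one}
If $k=1$ and $\nu$ is trivialized, then the whole diagram \eqref{eq:main}
exists, for reduced and for maximal group $\Cst$-algebras. For spin $M$,
non-vanishing of $\alpha(N)\in\KO_*(\Cst\pi)$ therefore forces
$\alpha(M)\neq0$ and excludes positive scalar curvature on $M$.
\end{theorem}

The next two results involve the following condition, for $k\geq2$.
\begin{enumerate}[(E)]
\item As a $\Z\Gamma$-module, $\pi_k(M)$ is generated by the images of elements
of $\pi_k(N)$ on which the Euler class of $\nu$ vanishes.
\end{enumerate}

\begin{theorem}[see Section~\ref{sec:ordinary}]\label{thm:ordinary}
Let $A$ be a commutative ring and $\theta\in\HH^k(\DD\nu,\Sp\nu;A)$ a Thom
class. If $k\geq2$, suppose that \textup{(E)} holds and that $\pi_j(M)=0$ for
$1<j<k$. Then $\tau_\theta$ extends to $\BB\Gamma$ in $\HH_*(-;A)$.
\end{theorem}

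\begin{theorem}[see Section~\ref{sec:complex}]\label{thm:complex}
Let $E$ be a complex oriented ring spectrum. Then $\tau_\theta$ extends to
$\BB\Gamma$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $k=2$, the bundle $\nu$ is oriented, \textup{(E)} holds, and $\theta$ is
the Thom class of $\nu$ as a complex line bundle.
\item $k=3$, the bundle $\nu$ is trivialized, $\pi_1(N)\cong\pi$,
$\pi_2(N)=\pi_2(M)=0$, and $\pi_3(N)\to\pi_3(M)$ is onto.
\end{enumerate}
The extensions commute with maps of complex oriented ring spectra, in particular
with $\mathrm{MSpin}^c\to\mathrm{K}$ and
$\mathrm{MSpin}[\frac12]\to\KO[\frac12]$.
\end{theorem}

\begin{theorem}[see Section~\ref{sec:proper}]\label{thm:two}
If $k=2$, the bundle $\nu$ is trivialized, $\pi_1(N)\cong\pi$, and
$\pi_2(N)\to\pi_2(M)$ is onto, then the first three squares of \eqref{eq:main}
exist.
\end{theorem}

We represent $\theta$ by a $\pi$-invariant map on the universal covering of $M$
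which is trivial on almost all translates of each compact set. Every map of this
kind on a $\Gamma$-space induces a transfer, so one only has to extend the map.
The argument is shorter than that of~\cite{NSZ} at three points.
\begin{itemize}
\item In \cite[Section~4]{NSZ} the homology theory must be equivariant and carry
an additional operation, the lf-restriction, which is constructed theory by
theory from chains or geometric cycles. Kubota's account of codimension
two~\cite[Section~2]{Kubota} assumes a similar operation. We use one collapse
map, which needs no such structure (Theorem~\ref{thm:collapse}).
\item In \cite[Section~5.3]{NSZ} one reaches $\Eub\Gamma$ by adapting supports
between two models of classifying spaces and applying the Leray spectral
sequence. We write the required map down, see \eqref{eq:formula}.
\item In \cite[Section~3]{NSZ} codimension one has its own proof. It uses the
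induction isomorphism of \cite{OO,CE}, carried over to real K-theory, and models
of $\BB\Gamma$ for amalgams and HNN extensions. Here the first three squares are
obtained together with codimension two, and the last square is a direct
computation (Theorem~\ref{thm:assembly}).
\end{itemize}

Several ingredients are not new. Capping with a Thom class on the covering
associated with $\pi$ comes from \cite{Engel,NSZ}. Lemma~\ref{lem:framing} is
the cohomological form, used in~\cite{NSZ}, of an observation
in~\cite[Theorem~4.3]{HPS}. Lemma~\ref{lem:free} is the cell-by-cell argument
of~\cite{NSZ}, phrased for maps as in~\cite{Kubota}. The definition of $\sigma$
is that of~\cite{NSZ}, which follows~\cite{OO}; Luo~\cite{Luo} gives a version
using the Calkin algebra. The collapse adapts the classical transfer of a finite
covering~\cite{KP,BG}, and \eqref{eq:formula} adapts the usual way of turning an
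integral $1$-cocycle into a circle-valued map. For $k=2$ a transfer on maximal
group $\Cst$-algebras is also known \cite{KS,Kubota}. It is not part of
Theorem~\ref{thm:two}, and we do not discuss it.

\section{Geometric setup and admissible maps}

\begin{setup}
Let $\Mt$ be the universal covering of $M$, based over a point of $N$, and let
$\Mb=\pi\backslash\Mt$. The closed tubular neighborhood $\DD\nu\subset M$ has a
preferred lift to $\Mb$, again called $\DD\nu$. Let $W\subset\Mb$ be the
complement of its interior. Triangulate $M$ with $\DD\nu$ as a subcomplex and
lift the triangulation. Then $W$ is a subcomplex that contains all but finitely
many simplices of $\Mb$.

Let $V$ be the vertex set of $\Mt$ and let $\Delta$ be the full simplex on $V$,
with the weak topology. Its points are the finite convex combinations
$t=\sum_v t_v v$, and it contains $\Mt$. The face spanned by a finite set
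$F\subset V$ is denoted by $\Delta_F$. Every compact subset of $\Delta$ lies in
such a face. After barycentric subdivision, $\Delta$ is a $\Gamma$-CW-complex
with finite isotropy groups, and the fixed set of each finite subgroup is
non-empty and convex. Thus $\Delta$ is a model of both $\Eub\Gamma$ and
$\Eub\pi$, compare~\cite{BCH}.
\end{setup}

We identify $\pi$-invariant maps on a space $X$ with maps on $\pi\backslash X$.
A statement holds for \emph{almost all} $\gamma\in\Gamma$ if the exceptions lie
in finitely many cosets $\pi\gamma$.

\begin{definition}
Let $X$ be a proper $\Gamma$-CW-complex and $(Y,Y_0)$ a CW-pair. A
$\pi$-invariant map $\phi\colon X\to Y$ is \emph{admissible} if every compact
$C\subset X$ satisfies $\phi(\gamma C)\subset Y_0$ for almost all $\gamma$.
A homotopy is admissible if it is so as a map on $X\times[0,1]$.
For $Y=\DD^k$ we always take $Y_0=\Sp^{k-1}$.
\end{definition}

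Admissibility is preserved by precomposition with $\Gamma$-maps. If $X$ is
$\Gamma$-finite, then $\phi$ is admissible exactly when the open set
$\phi^{-1}(Y\setminus Y_0)$ lies in a $\pi$-finite subcomplex. For one
implication, apply the definition to a compact $C$ with $\Gamma C=X$. The other
follows from properness. In particular, maps of pairs $(\Mb,W)\to(Y,Y_0)$ and
homotopies of such maps are admissible on $\Mt$.

\begin{lemma}\label{lem:framing}
Put $L_1=\Sp^0$, $L_2=\Sp^1$ and $L_3=\CP^\infty\supset\Sp^2$. Under the
hypotheses of Theorem~\ref{thm:one}, \ref{thm:two}
or~\ref{thm:complex}\textup{(b)}, the projection
$\Sp\nu=N\times\Sp^{k-1}\to\Sp^{k-1}$ extends to a map $W\to L_k$.
\end{lemma}

\begin{proof}
We have $L_k=K(R,k-1)$, with $R=\Z/2$ for $k=1$ and $R=\Z$ otherwise. In each
case the hypotheses say that $(\Mb,N)$ is $k$-connected. By excision,
$\HH^k(W,\Sp\nu;R)\cong\HH^k(\Mb,N;R)=0$. Hence
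$\HH^{k-1}(W;R)\to\HH^{k-1}(\Sp\nu;R)$ is onto, and the homotopy extension
property gives the claim.
\end{proof}

\section{Equivariant transfer via KK-theory}

All $\Cst$-algebras are real. Crossed products are either all reduced or all
maximal. From Kasparov~\cite[Sections~2 and~3]{Kasparov} we use the product, the
commutativity of the exterior product, and the descent maps
\[
 j_G\colon\KK^G_*(\cA,\cB)\to\KK_*(\cA\rtimes G,\cB\rtimes G),
\]
which preserve products. Restriction from $\Gamma$ to $\pi$ is denoted by
$\res$. For a proper $G$-CW-complex $X$, the group $\KO^G_*(X)$ is the colimit
of $\KK^G_*(\Cz(X'),\R)$ over the $G$-finite subcomplexes $X'$.

\begin{proposition}\label{prop:equivariant}
An admissible map $\phi\colon X\to\DD^k$ induces a homomorphism
$\utau_\phi\colon\KO^\Gamma_*(X)\to\KO^\pi_{*-k}(X)$. Every $\Gamma$-map
$f\colon X'\to X$ satisfies $\utau_\phi f_*=f_*\utau_{\phi f}$.
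\end{proposition}

\begin{proof}
Suppose that $X$ is $\Gamma$-finite. Choose a $\pi$-finite subcomplex $Z$
containing $U=\phi^{-1}(\mathring\DD^k)$. Define a $\pi$-equivariant
$*$-homomorphism
\[
 m_\phi\colon\Cz(Z\times\mathring\DD^k)\to\Cz(U)\subset\Cz(X),\qquad
 m_\phi(a)(x)=a(x,\phi(x))\quad(x\in U).
\]
Set $\utau_\phi=\Sigma^{-k}\circ m_\phi^*\circ\res$, where $\Sigma$ is the
suspension isomorphism. A $\Gamma$-map $f$ between $\Gamma$-finite proper
complexes is proper, and $f^*m_\phi=m_{\phi f}(f\times\id)^*$ as soon as
$f(Z')\subset Z$. This gives independence of $Z$ and naturality. Now pass to the
colimit.
\end{proof}

We recall the assembly map in a convenient form. Let $G$ act properly on a
second countable locally compact space $T$. A \emph{cut-off function} is a
continuous $c\colon T\to[0,1]$ with $\sum_g c(g^{-1}x)^2=1$ whose support meets
each $G$-compact set in a compact set. It defines a projection
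$P_c=\sum_g c\,g\,c$ in the multiplier algebra of $\Cz(T)\rtimes G$. Invariant
functions are central, so we obtain a $*$-homomorphism
\[
 \lambda_c\colon\Cz(G\backslash T)\to\Cz(T)\rtimes G,\qquad a\mapsto aP_c .
\]
Linear interpolation of $c^2$ shows that its homotopy class does not depend on
$c$. If $T$ is $G$-compact, then $P_c=\lambda_c(1)$ and
$\mu^G(x)=[P_c]\otimes j_G(x)$.

\begin{theorem}\label{thm:assembly}
For every admissible $\psi\colon\Delta\to[-1,1]$ there is a homomorphism
$\sigma\colon\KO_*(\Cst\Gamma)\to\KO_{*-1}(\Cst\pi)$ with
$\sigma\circ\mu^\Gamma=\mu^\pi\circ\utau_\psi$.
\end{theorem}

\begin{proof}
We write cycles for $\KK_{-1}$ as ungraded modules with a self-adjoint operator.
To treat degree $n$, which by periodicity we may take to be non-negative, we use
coefficients in $\cB=\Cz(\R^n)$ with the trivial action.

Fix $v_0\in V$ and put $\chi(\gamma\pi)=\psi(\gamma^{-1}v_0)$. Consider a face
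$\Delta_F$ containing $v_0$. It is connected, so admissibility gives
\begin{equation}\label{eq:constant}
 \psi|_{\gamma^{-1}\Delta_F}\equiv\chi(\gamma\pi)\in\{\pm1\}
 \quad\text{for all but finitely many }\gamma\pi\in\Gamma/\pi .
\end{equation}
Thus $\chi^2-1$ and all $g\chi-\chi$ have finite support, and we obtain a class
\[
 \partial=[\Cz(\Gamma/\pi),\chi]\in\KK^\Gamma_{-1}(\R,\Cz(\Gamma/\pi)).
\]
For a $\Gamma$-algebra $\cA$ write $\cA'=\cA\otimes\Cz(\Gamma/\pi)$, and let
$\delta$ be the characteristic function of the trivial coset. As $\gamma,\gamma'$
run through coset representatives, the elements $\gamma\delta\gamma'^{-1}$ form
matrix units. They give the isomorphism
$\cA'\rtimes\Gamma\cong\mathbb{K}(\ell^2(\Gamma/\pi))\otimes(\cA\rtimes\pi)$,
the discrete case of Green's imprimitivity theorem, for both completions. So the
corner embedding
\[
 \iota_\cA\colon\cA\rtimes\pi\to\cA'\rtimes\Gamma,\qquad
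 ah\mapsto(a\otimes\delta)h,
\]
induces an isomorphism in K-theory. Define $\sigma$ on
$\KO_n(\Cst\Gamma)=\KO_0(\cB\rtimes\Gamma)$ by
\[
 (\iota_\cB)_*\sigma(\xi)=\xi\otimes j_\Gamma(1_\cB\otimes\partial).
\]

Now let $X\subset\Delta$ be a $\Gamma$-finite subcomplex, $\cA=\Cz(X)$ and
$x\in\KK^\Gamma(\cA,\cB)$. Choose $U\subset Z\subset X$ for $\psi|_X$ as in
Proposition~\ref{prop:equivariant}. Desuspension is the product with
$[\Cz(-1,1),\id]$; another sign convention would only change $\sigma$ by a sign
in each degree. Hence $\utau_\psi(x)=\beta\otimes\res x$ with
\[
 \beta=[\Cz(U),\psi]\in\KK^\pi_{-1}(\Cz(Z),\cA).
\]
Since $1-\psi^2\in\Cz(\pi\backslash U)$, the cycles $(\Cz(\pi\backslash X),\psi)$
and $(\Cz(\pi\backslash U),\psi)$ define classes in
$\KO_{-1}(\Cz(\pi\backslash X))$. They are homotopic, through the module of
paths in $\Cz(\pi\backslash X)$ that end in $\Cz(\pi\backslash U)$. Call their
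common class $[\psi]$. Let $c$ and $d$ be cut-off functions on $X$ for $\Gamma$
and $\pi$, respectively. We claim that
\begin{align}
 [P_{d|Z}]\otimes j_\pi(\beta)&=(\lambda_d)_*[\psi],\label{eq:a}\\
 [P_c]\otimes j_\Gamma(1_\cA\otimes\partial)
   &=(\iota_\cA\lambda_d)_*[\psi],\label{eq:b}\\
 [\iota_\cA]\otimes j_\Gamma(x\otimes1)
   &=j_\pi(\res x)\otimes[\iota_\cB].\label{eq:c}
\end{align}

Both sides of \eqref{eq:a} are represented by $(P_d(\Cz(U)\rtimes\pi),\psi)$.

For \eqref{eq:b}, identify $\Gamma\backslash(X\times\Gamma/\pi)$ with
$\pi\backslash X$ by $(z,\gamma\pi)\mapsto\gamma^{-1}z$. Then $\psi$ becomes a
$\Gamma$-invariant function on $X\times\Gamma/\pi$. By \eqref{eq:constant} we
have $a(\psi-\chi)\in\cA'$ for all $a\in\cA$, so $(\cA',\psi)$ represents
$1_\cA\otimes\partial$. The left side of \eqref{eq:b} is therefore
\[
 [P_{c\otimes1}(\cA'\rtimes\Gamma),\psi]=(\lambda_{c\otimes1})_*[\psi].
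\]
But $d\otimes\delta$ is a second cut-off function for $\Gamma$ on
$X\times\Gamma/\pi$. Thus $\lambda_{c\otimes1}$ is homotopic to
$\lambda_{d\otimes\delta}=\iota_\cA\lambda_d$.

For \eqref{eq:c}, let $x=[H,S]$. The right side is represented by the module
$H\otimes_\cB\delta(\cB'\rtimes\Gamma)$ with the operator $S\otimes1$. The left
side is the same cycle plus the summand
$H\otimes_\cB(1-\delta)(\cB'\rtimes\Gamma)$, on which $\cA\rtimes\pi$ acts by
zero. (Compare \cite[Proposition~2.3]{CE}.)

We now use the commutativity of the exterior product, and then \eqref{eq:b},
\eqref{eq:c} and \eqref{eq:a}:
\begin{align*}
 (\iota_\cB)_*\sigma\mu^\Gamma(x)
 &=[P_c]\otimes j_\Gamma(1_\cA\otimes\partial)\otimes j_\Gamma(x\otimes1)\\
 &=(\lambda_d)_*[\psi]\otimes j_\pi(\res x)\otimes[\iota_\cB]
  =(\iota_\cB)_*\mu^\pi(\beta\otimes\res x).\qedhere
\end{align*}
\end{proof}

\section{General transfer via a collapse map}

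\begin{theorem}\label{thm:collapse}
Let $E$ be a ring spectrum and $y\in E^k(Y,Y_0)$. Every admissible map
$\phi\colon X\to Y$ on a free $\Gamma$-CW-complex induces a homomorphism
\[
 \tau_\phi\colon E_*(\Gamma\backslash X)\to E_{*-k}(\pi\backslash X).
\]
It is natural in $(E,y)$ and has the following properties.
\begin{enumerate}[\upshape(i)]
\item Every $\Gamma$-map $f\colon X'\to X$ satisfies
$\tau_\phi f_*=f_*\tau_{\phi f}$. Admissibly homotopic maps induce the same
transfer.
\item If $X=\Mt$, $\phi(W)\subset Y_0$ and $\theta=(\phi|_{\DD\nu})^*y$, then
$\tau_\phi$ is $\tau_\theta$ followed by the map induced by $N\subset\Mb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $X$ is $\Gamma$-finite. Consider the covering
\[
 p\colon\bar Q=\pi\backslash X\longrightarrow Q=\Gamma\backslash X.
\]
Choose a finite subcomplex $K\subset\bar Q$ containing the open set
$U=\phi^{-1}(Y\setminus Y_0)\subset\bar Q$. Give $\R^n$ the maximum norm and let
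$I=[-1,1]$. Call a map $e\colon K\to\R^n$ \emph{separating} if
$|e(x)-e(x')|>2$ whenever $x\neq x'$ and $p(x)=p(x')$. Since $p$ is a covering,
these pairs $(x,x')$ form a compact subset of $K\times K$. So a large multiple
of any embedding $K\to\R^n$ is separating.

For separating $e$, the local homeomorphism $p\times\id$ is injective on the
open set
\[
 O=\{(x,z)\in U\times\R^n : |z-e(x)|<1\}
\]
and identifies it with an open subset of $Q\times\R^n$. Collapsing the
complement gives the first map in
\begin{equation}\label{eq:collapse}
 \kappa\colon(Q\times\R^n)^+\longrightarrow O^+\longrightarrow
 K_+\wedge Y/Y_0\wedge I^n/\partial I^n ,
\end{equation}
where ${}^+$ denotes the one-point compactification. The second map is
$(x,z)\mapsto x\wedge\phi(x)\wedge(z-e(x))$. It is continuous at infinity,
because $O$ has compact closure and the formula gives the base point on the
boundary of $O$. Using the slant product and the inclusion $K\subset\bar Q$, we
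define
\[
 \tau_\phi(\xi)=(\Sigma^{-n}\kappa_*\Sigma^n\xi)/y .
\]

This is independent of the choices. Shrinking $K$ changes nothing, and adding
zero coordinates to $e$ suspends $\kappa$. For separating maps $e$ and $e'$, the
linear paths from $(e,0)$ to $(e,e')$ to $(0,e')$ consist of separating maps, and
so give a homotopy of the collapse maps. Naturality in $(E,y)$ is clear.

A $\Gamma$-map $f\colon X'\to X$ induces a map $\bar f\colon\bar Q'\to\bar Q$
that is bijective on each fiber. Choose $K\supset\bar f(K')$. Then $e\bar f$ is
separating, and with these choices the collapse maps commute with $f$ exactly.
This proves naturality in $X$ and lets us pass to the colimit for general $X$.
Homotopy invariance follows by applying naturality to the two inclusions
$X\to X\times[0,1]$.

In (ii) we take $K=\DD\nu$. As $p|_K$ is injective, we may take $n=0$. Then
$\kappa$ is the collapse $M_+\to\DD\nu/\Sp\nu$, followed by the diagonal and by
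$\phi$. This is the definition of $\tau_\theta$.
\end{proof}

Since $\pi\backslash\EE\Gamma$ is a model of $\BB\pi$, properties (i) and (ii)
give the following criterion.

\begin{corollary}\label{cor:criterion}
Let $\phi\colon(\Mb,W)\to(Y,Y_0)$ and $\theta=(\phi|_{\DD\nu})^*y$. Suppose that
$\psi\colon\EE\Gamma\to Y$ is admissible and that its pullback to $\Mt$ is
admissibly homotopic to $\phi$. Then $\tau_\psi$ extends $\tau_\theta$ to
$\BB\Gamma$, naturally in $(E,y)$.\qed
\end{corollary}

To compare the two constructions, we recall the isomorphism
\[
 \KK_*(\Cz(G\backslash T),\R)\cong\KK^G_*(\Cz(T),\R)
\]
for a free proper action, which enters the rows of \eqref{eq:main}. One cuts off
the operator of a cycle near the diagonal and lifts the cycle sheet by sheet to
$T$ (see \cite[Section~12.5]{HR}; the construction is the same over $\R$). The
isomorphism commutes with suspension, with proper maps and with restriction to
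invariant open sets.

\begin{proposition}\label{prop:compare}
Let $X$ be free, $Y=\DD^k$, $E=\KO$, and let $y$ be the suspended unit. Then this
isomorphism identifies $\tau_\phi$ with $\utau_\phi$.
\end{proposition}

\begin{proof}
We may assume that $X$ is $\Gamma$-finite, and we keep the notation of
\eqref{eq:collapse}. Under the isomorphism, $\res$ becomes the operation $p^*$ of
lifting cycles along $p$. Hence $\utau_\phi(\xi)=\Sigma^{-k}u_*p^*\xi$, where
\[
 u\colon\bar Q^+\to K_+\wedge\DD^k/\Sp^{k-1},\qquad x\mapsto x\wedge\phi(x).
\]
Lifting is local, and $p\times\id$ is injective on $O$. So the classes
$\Sigma^n\xi$ on $Q\times\R^n$ and $\Sigma^np^*\xi$ on $\bar Q\times\R^n$ have
the same restriction to $O$. It follows that
$\kappa_*\Sigma^n\xi=\bar\kappa_*\Sigma^np^*\xi$, where $\bar\kappa$ is defined
by \eqref{eq:collapse} with $\bar Q$ in place of $Q$. The definition of
$\bar\kappa$ does not require $e$ to be separating. Scaling $e$ to zero therefore
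deforms $\bar\kappa$ into the $n$-fold suspension of $u$. Finally, the slant
product with $y$ is $\Sigma^{-k}$.
\end{proof}

\section{Applying the transfer constructions}

It remains to extend admissible maps from $\Mt$ to the classifying spaces. For
free actions this is elementary obstruction theory.

\begin{lemma}\label{lem:free}
Assume that $\pi_j(M)=0$ for $1<j<k$, that $\pi_j(Y)=0$ for $j>k$, and that
$\pi_j(Y_0)=0$ for $j\geq k$. Let $\phi\colon(\Mb,W)\to(Y,Y_0)$ be a map which,
if $k\geq2$, induces zero on $\pi_k(\Mb)\to\pi_k(Y)$. Then $\phi$ has an
admissible extension to a model of $\EE\Gamma$ containing $\Mt$.
\end{lemma}

\begin{proof}
Build $\EE\Gamma$ from $\Mt$ by attaching free cells $\Gamma\times\DD^{j+1}$ with
$j\geq\max(k,2)$, in order of dimension. Suppose that $\phi$ has been extended
admissibly to the previous stage, and let $a$ be the attaching map of a new cell.
For each coset $\pi\gamma$ we must extend $\phi\circ\gamma a\colon\Sp^j\to Y$
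over the disk. For almost all $\gamma$ this map takes values in $Y_0$, and we
extend it inside $Y_0$. For the remaining cosets we extend it inside $Y$. This is
possible for $j>k$ because $\pi_j(Y)=0$, and for $j=k$ because then $\gamma a$ is
a sphere in $\Mt$. A compact set meets only finitely many cells, so the result is
admissible.
\end{proof}

\subsection{Transfer in ordinary homology}\label{sec:ordinary}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
By excision, $\theta$ is the pullback of the fundamental class $y$ under a map
$\phi\colon(\Mb,W)\to(K(A,k),*)$. Let $k\geq2$, and let $s\in\pi_k(N)$ be one of
the generators in (E). Lift $s$ to a sphere in $\Mt$ over $N\subset\Mb$. For
$\gamma\in\pi$, the element $\phi_*(\gamma s)\in A$ is the value of the Euler
class $\theta|_N$ on $s$, which is zero. For $\gamma\notin\pi$, the sphere
$\gamma s$ lies over $W$, because $\DD\nu\subset\Mb$ projects injectively to $M$.
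So $\phi_*(\gamma s)=0$ in this case too. By (E), $\phi_*$ vanishes on
$\pi_k(\Mb)$. Now Lemma~\ref{lem:free} and Corollary~\ref{cor:criterion} apply,
for every $k\geq1$.
\end{proof}

\subsection{Transfer in complex oriented theories}\label{sec:complex}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $x\in E^2(\CP^\infty,*)$ be the complex orientation.

(a) Take the map $\phi\colon(\Mb,W)\to(K(\Z,2),*)=(\CP^\infty,*)$ and its
extension from the preceding proof. Since $\CP^\infty$ is the Thom space of the
universal line bundle, $\theta=(\phi|_{\DD\nu})^*x$. Apply
Corollary~\ref{cor:criterion} with $y=x$.

(b) Let $Y$ be the cone on $Y_0=\CP^\infty$, and let $y\in E^3(Y,Y_0)$ be the
coboundary of $x$. On $(\DD^3,\Sp^2)\subset(Y,Y_0)$ it restricts to the suspended
unit. By Lemma~\ref{lem:framing}, the projection $\DD\nu\to\DD^3$ extends to
$\phi\colon(\Mb,W)\to(Y,Y_0)$. Since $Y$ is contractible and $\pi_j(Y_0)=0$ for
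$j\geq3$, Lemma~\ref{lem:free} and Corollary~\ref{cor:criterion} apply.

In both cases the admissible maps do not depend on $E$, which gives naturality.
The two examples in the theorem are complex oriented through
$\mathrm{MU}\to\mathrm{MSpin}^c$ and
$\mathrm{MU}\to\mathrm{MSO}[\frac12]\simeq\mathrm{MSpin}[\frac12]$.
\end{proof}

\subsection{Reaching \texorpdfstring{$\Eub\Gamma$}{the classifying space for
proper actions} in codimension one and two}\label{sec:proper}

\begin{lemma}\label{lem:proper}
Let $k\in\{1,2\}$. For every map $\phi\colon(\Mb,W)\to(\DD^k,\Sp^{k-1})$ there is
an admissible $\psi\colon\Delta\to\DD^k$ whose restriction to $\Mt$ is admissibly
homotopic to $\phi$.
\end{lemma}

\begin{proof}
For $k=1$ put $\psi(t)=\sum_v t_v\phi(v)$. A finite set $F\subset V$ lies in a
compact connected set $C\subset\Mt$. For almost all $\gamma$, the map $\phi$ is
constant on $\gamma C$ with value $\pm1$, and then $\psi$ has this value on
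$\gamma\Delta_F$. So $\psi$ is admissible. It agrees with $\phi$ on $W$, hence
the linear homotopy is admissible.

For $k=2$, represent the class of $\phi|_W\colon W\to\Sp^1$ by an integral
simplicial $1$-cocycle on $W$. Extend it by zero to a cochain on $\Mb$, and let
$\eta$ be the pullback to $\Mt$. The group $\Gamma$ acts freely on $V\times V$,
so we can choose simplicial $1$-chains $c_{vw}$ in $\Mt$ with
\[
 \partial c_{vw}=w-v,\qquad c_{\gamma v,\gamma w}=\gamma c_{vw}.
\]
We take $c_{vv}=0$, and $c_{vw}=[v,w]$ if $v$ and $w$ are adjacent. Put
$\omega(v,w)=\eta(c_{vw})\in\Z$ and
\begin{equation}\label{eq:formula}
 \psi(t)=\sum_v t_v\exp\Bigl(2\pi i\sum_w t_w\,\omega(v,w)\Bigr).
\end{equation}
This is a continuous $\pi$-invariant map $\Delta\to\DD^2\subset\mathbb{C}$.

Call a finite set $F\subset V$ \emph{flat} if
$\omega(u,v)+\omega(v,w)=\omega(u,w)$ for all $u,v,w\in F$. If $F$ is flat and
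$t\in\Delta_F$, then the inner sums in \eqref{eq:formula} for $u,v\in F$ differ
by the integer $\omega(u,v)$. All the exponentials that occur are then equal, so
for any $u\in F$ we have
\begin{equation}\label{eq:flat}
 \psi(t)=\exp\Bigl(2\pi i\sum_w t_w\,\omega(u,w)\Bigr)\in\Sp^1 .
\end{equation}

Let $F$ be any finite set and $u,v,w\in F$. Since $\Mt$ is simply connected,
$c_{uv}+c_{vw}-c_{uw}=\partial b$ for a finite $2$-chain $b$. For almost all
$\gamma$ the chain $\gamma b$ lies over $W$, where $\eta$ is a cocycle, and so
$\eta(\partial\gamma b)=0$. Thus $\gamma F$ is flat for almost all $\gamma$, and
$\psi$ is admissible.

The vertex set of a simplex of $\Mt$ over $W$ is flat. By \eqref{eq:flat}, $\psi$
maps $W$ to $\Sp^1$ and winds $\eta([u,v])$ times around the circle along the
edge $[u,v]$. Therefore $\psi|_W$ and $\phi|_W$ define the same class in
$\HH^1(W;\Z)$ and are homotopic as maps to $\Sp^1$. As $\DD^2$ is contractible,
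this homotopy extends to one between $\psi$ and $\phi$ on $\Mb$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
By Lemma~\ref{lem:framing}, the projection $\DD\nu\to\DD^k$ extends to
$\phi\colon(\Mb,W)\to(\DD^k,\Sp^{k-1})$. Take $\psi$ from
Lemma~\ref{lem:proper} and a $\Gamma$-map $q\colon\EE\Gamma\to\Delta$. With $y$
the suspended unit, set
\[
 \tau=\tau_{\psi q},\qquad \utau=\utau_\psi .
\]
The composition $\Mt\to\EE\Gamma\to\Delta$ is $\Gamma$-homotopic to the
inclusion, by the universal property of $\Eub\Gamma$. So the pullback of $\psi q$
to $\Mt$ is admissibly homotopic to $\phi$. Corollary~\ref{cor:criterion} gives
the first square of \eqref{eq:main}, in fact for every ring spectrum. Naturality
for $\mathrm{MSpin}\to\KO$ gives the second square.
Propositions~\ref{prop:compare} and~\ref{prop:equivariant} give the third. For
$k=1$, Theorem~\ref{thm:assembly} gives the fourth.

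If $k=1$ and $M$ is spin, then $\tau_\theta[M]=[N]$ for the induced spin
structure on $N$, and hence $\sigma(\alpha(M))=\alpha(N)$. The last assertion of
Theorem~\ref{thm:one} follows, because $\alpha(M)$ vanishes when $M$ has positive
scalar curvature~\cite{Rosenberg}.
\end{proof}

\begin{remark}
Section~5 of~\cite{NSZ} also allows finite CW-complexes $M$, and arbitrary
multiplicative equivariant theories with lf-restrictions $r_K$. The arguments
above apply there too. The triangulation matters only in Lemma~\ref{lem:proper}.
Its proof works for any admissible map on the universal covering of a finite
connected simplicial complex, with $W$ the largest subcomplex sent to
$\Sp^{k-1}$, and its conclusion carries over along homotopy equivalences. In a
theory with lf-restrictions, an admissible map on a proper complex defines
$\xi\mapsto r_K(\xi)\cap\phi^*y$, where the complement of $K$ is a subcomplex
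sent to $Y_0$. The two axioms for $r_K$ give properties (i) and (ii) of
Theorem~\ref{thm:collapse}, so the same admissible maps yield the extensions.
\end{remark}

\end{document}
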